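\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbS{\mathbb{S}}
\def\bbD{\mathbb{D}}
\def\dd{\mathrm{d}}
\def\cc{\mathrm{c}}
\def\id{\mathrm{id}}
\def\supp{\operatorname{supp}}
\def\Int{\operatorname{Int}}
\def\Sym{\operatorname{Sym}}
\def\HH{\mathsf{H}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\CCC{\mathfrak{C}}
\def\OOO{\mathfrak{O}}
\def\CCR{\mathfrak{CCR}}
\def\Open{\mathbf{Open}}
\def\Reg{\mathbf{Reg}}
\def\Tr{\mathbf{Tr}}
\def\Surf{\mathbf{Surf}}

\title{The linear CS/WZW system in AQFT on arbitrary $3$-manifolds\\
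and its dependence on the bulk flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Benini, Grant-Stuart and Schenkel constructed the linear
Chern-Simons/Wess-Zumino-Witten system as an algebraic quantum field theory (AQFT)
on those $3$-manifolds $M$ for which a null flow on the Lorentzian boundary extends
to a proper $\bbR$-action. This paper extends the construction, its reduction to two
dimensions and its identification with a chiral free boson at the boundary to every
oriented $3$-manifold with time-oriented Lorentzian boundary. It also determines when a
proper extension exists and classifies all the AQFTs that proper extensions produce,
with no finiteness assumption on $M$. These AQFTs are in general inequivalent, and the
manifolds on which the construction is independent of choices are listed completely.
\end{abstract}

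\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Chern-Simons theory on a $3$-manifold with boundary induces a chiral conformal field
theory on that boundary \cite{EMSS}. For the structure group $\bbR$, the resulting
Chern-Simons/Wess-Zumino-Witten (CS/WZW) system has been constructed as a factorization
algebra by Gwilliam, Rabinovich and Williams \cite{GRW}, when the boundary is a Riemann
surface, and as a homotopical algebraic quantum field theory (AQFT) by Benini,
Grant-Stuart and Schenkel \cite{BGS}, when the boundary is Lorentzian.

The Lorentzian construction starts from a choice. One of the two null flows on
$\partial M$ has to be extended to a \emph{proper} $\bbR$-action on $M$. The main result
of \cite{BGS} is that the AQFT obtained from such an action is equivalent to an AQFT
$\BBB$ on the orbit surface $B=M/\bbR$, which restricts near $\partial B$ to a chiral
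free boson. Moreover, the theory does not depend on the action if $M$ has more than one
end. Both hypotheses are restrictive. Properness forces $M\cong\bbR\times B$, and the
condition on ends forces $B$ to be compact. The non-compact case, which includes the
half-space bounded by Minkowski spacetime, is left open in \cite[Remark 5.8]{BGS}.

The aim of this paper is to remove the first hypothesis and to replace the second one
by a necessary and sufficient condition. Let $M$ be a connected oriented $3$-manifold
with non-empty time-oriented Lorentzian boundary. Our results are the following.
\begin{itemize}
\item[(1)] On \emph{every} such $M$ the null flow extends to a flow without fixed
points. Each extension defines an AQFT on regions immersed in $M$, which is equivalent
to a $2$-dimensional AQFT and restricts at the boundary to a chiral free boson. If
$\partial M$ is strongly causal then, whatever the topology of $M$, one can work with
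open subsets of $M$ and of a possibly non-Hausdorff orbit surface
(Proposition \ref{prop:existence} and Theorem \ref{theo:general}).

\item[(2)] We characterize the $M$ that admit a proper extension. Suppose that $M$ is
one of them and has one end. Let $c$ and $\ell$ be the numbers of cylinders and of
planes among the components of $\partial M$, and put
\begin{equation}\label{eqn:r}
r=r(M):=\dim\operatorname{coker}\big(H_1(\partial M;\bbR)\to H_1(M;\bbR)\big)\quad.
\end{equation}
Each of these numbers may be infinite. The equivalence classes of AQFTs arising from
proper extensions correspond bijectively to the diffeomorphism classes of connected
non-compact oriented surfaces $B$ with $c$ boundary circles, $\ell$ boundary lines and
$r(B)=r$ (Theorems \ref{theo:bases} and \ref{theo:rigidity}).

\item[(3)] The AQFT is independent of the proper extension if and only if $M$ has two
ends, or $M$ has one end and satisfies one of
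\begin{equation}\label{eqn:list}
(r=0,\ \ell<\infty,\ c<\infty)\quad,\qquad
(r=1,\ \ell\le 1,\ c<\infty)\quad,\qquad
(r=0,\ \ell\le 1,\ c=\infty)
\end{equation}
(Corollary \ref{cor:independence}). This settles the half-space affirmatively. On the
other hand, there is an $M$ bounded by Minkowski spacetime on which one extension gives
a global algebra with center $\bbC$ and another gives center $\bbC[x,y]$
(Example \ref{ex:counter}). The commutators of gauge invariant linear observables are
\emph{literally} the same for all proper extensions if and only if $M$ has two ends or
$c+\ell+r\le2$ (Theorem \ref{theo:bracket}).
\end{itemize}

The analytic input for (1) is taken from \cite{BGS} and applied region by region; the
new ingredient is the construction of the flows. Defining a theory on causally
well-behaved parts of a badly behaved spacetime goes back to Kay \cite{Kay}, and our
category of transversals is a version of the embedding category from foliation theory
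\cite{CM}. Non-Hausdorff orbit manifolds are classical \cite{Palais,GN}, and Harris and
Low \cite{HL} studied them as models of space in a spacetime. The topological core of
(2) is Theorem \ref{theo:extension}, which solves the cancellation problem for
$\bbR\times B$ relative to the boundary, for all non-compact oriented surfaces. It
extends the familiar fact that a thrice-punctured sphere and a once-punctured torus
become diffeomorphic after multiplication by $\bbR$. One step of its proof,
Lemma \ref{lem:gasket}, is a form of the uniqueness of gaskets due to Calcut, King and
Siebenmann \cite{CKS}.

Two limitations should be stated. For a non-proper extension we do not assign an algebra
to $M$ itself; Proposition \ref{prop:nogo} exhibits an obstruction. The classification
in (2) and (3) concerns proper extensions, which are those considered in \cite{BGS}.

The paper is organized as follows. Section \ref{sec:prelim} recalls what we need from
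\cite{BGS}. Section \ref{sec:general} proves (1). Section \ref{sec:bases} determines the
orbit surfaces of proper extensions, and Section \ref{sec:dependence} deduces (2) and
(3). Appendix \ref{app} proves three auxiliary lemmas in differential topology.

\paragraph{Notation and conventions:} Manifolds are smooth and second countable, may
have boundary, and are Hausdorff unless stated otherwise. Local diffeomorphisms and open
embeddings send boundary to boundary. Collars are chosen to be closed subsets. We write
$\bbD^m$ for the closed unit ball, and define $r(N)$ by \eqref{eqn:r} for any manifold
$N$. Signs for cochain complexes and fiber integration follow \cite{BGS}. We use freely
the uniqueness of collars and the \emph{disk theorem} \cite[Chapter 8]{Hirsch}: two
orientation-preserving embeddings of $\bbD^m$ into the interior of a connected oriented
$m$-manifold differ by a compactly supported ambient isotopy. We also use that every
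homeomorphism of smooth surfaces is isotopic to a diffeomorphism
\cite[Theorem B]{Hatcher}.

\section{\label{sec:prelim}Chern-Simons with chiral boundary condition}
Throughout, $M$ is a connected oriented $3$-manifold whose boundary is non-empty,
Lorentzian and time-oriented. We fix one of the two null directions on $\partial M$ and
call a vector field \emph{chiral} if it is nowhere zero, future-pointing and has this
direction. Chiral vector fields differ by positive functions. We fix a complete one,
$n$, and call its flow the chiral flow. The linear observables form the complex
\begin{equation}
\OOO(M)\,\subseteq\,\Omega_\cc^\bullet(M)[2]
\end{equation}
cut out by the boundary condition that $0$-forms vanish on $\partial M$ and $1$-forms
vanish on $n$, see \cite[Section 2 and Lemma 3.5]{BGS}.

\begin{defi}\label{def:extension}
An \emph{extension} is a complete nowhere vanishing vector field $X$ on $M$ whose
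restriction to $\partial M$ is chiral. Let $\Theta$ be its flow. A \emph{transversal} is
a map $s:V\to M$ from a non-empty surface such that
\begin{equation}
\Theta_s:\bbR\times V\longrightarrow M\quad,\qquad (t,x)\longmapsto\Theta(t,s(x))
\end{equation}
is a local diffeomorphism. We orient $V$ so that $\Theta_s$ preserves orientations. We
call $X$ \emph{proper} if $\Theta$ is a proper action, and \emph{locally proper} if every
point lies on a transversal with $\Theta_s$ injective. The same terms apply to the
chiral flow.
\end{defi}

If $X$ is locally proper, the injective maps $\Theta_s$ exhibit $\pi:M\to B:=M/\bbR$ as a
principal $\bbR$-bundle over a possibly non-Hausdorff oriented surface, the \emph{base}.
Principal $\bbR$-bundles over Hausdorff manifolds are trivial. Hence $X$ is proper if
and only if it is locally proper with Hausdorff base, if and only if some $\Theta_s$ is
bijective; cf.\ \cite[Corollary A.2]{BGS}. Both notions depend only on the oriented
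orbits.

\paragraph{The $2$-dimensional theory:} Let $\Surf$ be the category of non-empty oriented
surfaces and orientation-preserving open embeddings, two morphisms being orthogonal if
their images are disjoint. Let $\Omega^\bullet_{\partial,\cc}(V)$ be the complex of
compactly supported forms on $V$ in which $0$-forms vanish on $\partial V$. With $\CCR$
the canonical commutation relations functor of \cite[Section 5]{BBS}, set
\begin{equation}
\BBB(V):=\CCR\big(\Omega^\bullet_{\partial,\cc}(V)[1],\sigma\big)\quad,\qquad
\sigma(\alpha,\beta):=(-1)^{|\alpha|}\int_V\alpha\wedge\beta\quad.
\end{equation}
Extension by zero makes $\BBB$ an AQFT on $\Surf$, i.e.\ a functor to differential
graded $\ast$-algebras for which orthogonal morphisms have graded commuting images.
Its restriction to the category $\Open(B)$ of non-empty open subsets of a surface $B$
is denoted by $\BBB_B$. The \emph{chiral free boson} on an oriented $1$-manifold $W$ is
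\begin{equation}
\CCC(W):=\CCR\big(C^\infty_\cc(W),\upsilon\big)\quad,\qquad
\upsilon(f,g):=\int_W f\,\dd g\quad.
\end{equation}

\paragraph{Results that we use:} In (F1) and (F2) the extension $X$ is proper. These two
statements also hold if $M$ is disconnected or has empty boundary.
\begin{itemize}
\item[(F1)] The Green's homotopies $G^\uparrow=\int_{\bbR^{\le0}}\Theta^\ast$ and
$G^\downarrow=-\int_{\bbR^{\ge0}}\Theta^\ast$ satisfy $\dd G\alpha+G\dd\alpha=\alpha$ for
compactly supported $\alpha$, and they preserve the boundary condition. The support of
$G^{\uparrow/\downarrow}\alpha$ lies in the union $J^{\uparrow/\downarrow}(\supp\alpha)$
of the forward/backward orbits of $\supp\alpha$, and
$G^\uparrow-G^\downarrow=\pi^\ast\pi_\ast$ \cite[Propositions 3.15, 3.16, 3.28]{BGS}.

\item[(F2)] The Poisson structure on $\OOO(M)$ is
\begin{equation}\label{eqn:tau}
\tau_X(\varphi,\psi)=(-1)^{|\varphi|}\int_M\varphi\wedge\pi^\ast\pi_\ast\psi
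=\sigma(\pi_\ast\varphi,\pi_\ast\psi)\quad,
\end{equation}
and fiber integration $\pi_\ast:\OOO(M)\to\Omega^\bullet_{\partial,\cc}(B)[1]$ is a
quasi-isomorphism \cite[Lemmas 4.5, 5.3]{BGS}.

\item[(F3)] The functor $\CCR$ sends Poisson quasi-isomorphisms to weak equivalences
\cite[Proposition 5.3]{BBS}. In particular, if a Poisson complex $P$ has cohomology only
in degree $0$, then the truncation zig-zag $P\leftarrow P_{\le0}\to\HH^0(P)$ gives a
natural weak equivalence $\CCR(P)\simeq\CCR(\HH^0(P))$.
\end{itemize}

\section{\label{sec:general}The AQFT for an arbitrary bulk}

\paragraph{Existence of extensions:} The idea is to let the orbits near $\partial M$
drift into the bulk, where they follow a gradient flow without critical points.

\begin{propo}\label{prop:existence}
Every $M$ admits an extension. It admits a locally proper extension if and only if the
chiral flow is locally proper. This is the case if $\partial M$ is strongly causal.
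\end{propo}
\begin{proof}
Fix a collar $C=\partial M\times[0,2]$ with coordinate $\rho$. We first find a nowhere
vanishing vector field $Y$ on $M$ with $Y=\partial_\rho$ on $C$. If $M$ is compact, then
$\chi(M)=\frac12\chi(\partial M)=0$ because $n$ has no zeros, so $Y$ exists by Hopf's
theorem. If $M$ is non-compact, choose a Morse function $f_0$ equal to $\rho$ near $C$.
Apply Lemma \ref{lem:avoid} to $M\setminus\{\rho<2\}$ and the critical set of $f_0$, and
extend the resulting embedding $e$ by the identity over $C$. Then $f:=f_0\circ e$ has no
critical points and equals $\rho$ on $C$. Let $Y$ be its gradient for a Riemannian metric
that is a product on $C$.

Choose smooth functions $a,b$ on $[0,2]$ such that $a=1$ on $[0,1]$, $b(0)=0$ and $b>0$
on $(0,2]$, with $a=0$ and $b=1$ near $2$. Put $X_0:=a(\rho)\,n+b(\rho)\,\partial_\rho$
on $C$ and $X_0:=Y$ elsewhere. This field has no zeros and equals $n$ on $\partial M$.
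A suitable positive multiple $X$ is complete, hence an extension.

Suppose that the chiral flow is locally proper. Then its orbits have no accumulation
points as $t\to\infty$, so $\partial M$ and $M$ are non-compact. On the invariant set
$\Int M$ we have $Xf>0$. Hence the level sets of $f$ in $\Int M$ are transversals with
injective $\Theta_s$. A boundary point lies on a curve $W\subseteq\partial M$ for which
the chiral flow $\bbR\times W\to\partial M$ is an open embedding. Consider the transversal
$V=W\times[0,1)$. No orbit enters the closed set $\{\rho\le1\}$ from outside. So a
non-trivial orbit segment from $V$ to $V$ would stay in $\{\rho<1\}$, where
$X_0=n+b\,\partial_\rho$. It would project to a non-trivial orbit segment of $n$ from $W$
to $W$, which is impossible. Thus $X$ is locally proper. The converse follows by
restricting transversals to the boundary.

Finally, if $\partial M$ is strongly causal, each flow box of $n$ contains a causally
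convex neighborhood of its center. A chiral orbit segment with both endpoints on a short
transversal in this neighborhood stays in the flow box, and so it is trivial.
\end{proof}

\paragraph{The orthogonal categories:} Fix an arbitrary extension $X$.

\begin{defi}\label{def:regions}
\begin{itemize}
\item[(a)] A \emph{region} is a local diffeomorphism $u:U\to M$, with $U\ne\emptyset$,
such that some positive multiple of $u^\ast X$ is complete and proper. Its quotient map
is denoted by $\pi_U:U\to B_U$. A morphism in the category $\Reg$ of regions is an open
embedding $k:U\to U'$ over $M$ for which the induced map $\bar k:B_U\to B_{U'}$ is
injective. It is \emph{Cauchy} if $\bar k$ is bijective. We set $k_1\perp k_2$ if
$\bar k_1\perp\bar k_2$ in $\Surf$.

\item[(b)] The objects of $\Tr$ are the transversals. A morphism $(V,s)\to(V',s')$ is a
pair $(h,\theta)$, consisting of an open embedding $h:V\to V'$ and a smooth function
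$\theta$ on $V$, such that $s(x)=\Theta\big(\theta(x),s'(h(x))\big)$. Composition is
$(h',\theta')(h,\theta)=(h'h,\theta+\theta'h)$. Orthogonality is pulled back along the
forgetful functor $\Tr\to\Surf$.
\end{itemize}
\end{defi}

We replace these categories by small equivalent ones when needed, and we also write
$\BBB$ for the pullback of $\BBB$ to $\Tr$. Define $I:\Tr\to\Reg$ by
$I(V,s)=(\bbR\times V,\Theta_s)$ and $I(h,\theta)(t,x)=(t+\theta(x),h(x))$.

\begin{lem}\label{lem:adjunction}
The functor $I$ is fully faithful. It has a left adjoint $L$ whose underlying functor to
$\Surf$ is $U\mapsto B_U$, $k\mapsto\bar k$. Both functors preserve and reflect
orthogonality, and $L$ inverts precisely the Cauchy morphisms.
\end{lem}
\begin{proof}
A map over $M$ between two regions in the image of $I$ preserves $\partial_t$, so it is
of the form $I(h,\theta)$. For a region $(U,u)$ choose a section $z$ of $\pi_U$ and set
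$L(U):=(B_U,u\circ z)$. Each $p\in U$ is reached from $z(\pi_U(p))$ along $u^\ast X$ in a
unique time $t_U(p)$, which is smooth in $p$. This gives a Cauchy morphism
$\eta_U=(t_U,\pi_U):U\to IL(U)$. Any morphism $k:U\to I(V,s)$ intertwines $u^\ast X$ and
$\partial_t$. Hence $k=I(h,\theta)\,\eta_U$ for a unique pair, namely
$(\theta,h)=k\circ z$, and $h=\bar k$. This proves the adjunction. The other claims
follow since $(h,\theta)$ is invertible if and only if $h$ is bijective.
\end{proof}

If $X$ is locally proper, there is a version with open subsets. Let $\Open(B)$ now
consist of the non-empty \emph{Hausdorff} open subsets of the base. Let $\Open(M,X)$
consist of the open $U\subseteq M$ that meet every orbit in a connected set and satisfy
$\pi(U)\in\Open(B)$. Such a $U$ is a region with $B_U=\pi(U)$. Indeed, its fibers over
$\pi(U)$ are intervals, so a partition of unity gives a section, and flowing this section
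along a complete positive multiple of $X|_U$ gives a bijection $\bbR\times\pi(U)\to U$.
Thus $\Open(M,X)$ is a full subcategory of $\Reg$. For proper $X$ it is the category of
\cite[Definition 4.1]{BGS}.

\paragraph{The AQFT:} A region inherits an orientation and a Lorentzian boundary from
$M$, and it carries a proper extension. So (F2) provides a Poisson structure $\tau_U$ on
$\OOO(U)$, which depends only on the oriented orbits. We put
$\AAA(U):=\CCR(\OOO(U),\tau_U)$. A surface is called \emph{collar-like} if it is
diffeomorphic to $W\times[0,1)$ for a $1$-manifold $W$ without boundary. Every
transversal of the chiral flow can be thickened to a collar-like transversal of $X$.

\begin{theo}\label{theo:general}
Let $X$ be any extension on any $M$.
\begin{itemize}
\item[(a)] $\AAA$ is an AQFT on $\Reg$ which sends Cauchy morphisms to weak equivalences.
\item[(b)] Fiber integration defines natural weak equivalences $\AAA\to L^\ast\BBB$ and
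$I^\ast\AAA\to\BBB$.
\item[(c)] For collar-like $V$ there is a zig-zag of weak equivalences
$\BBB(V)\simeq\CCC(\partial V)$, natural for all $\Surf$-morphisms between collar-like
surfaces.
\item[(d)] If $X$ is locally proper, then (a) and (b) also hold with $\Open(M,X)$,
$\Open(B)$, $\pi$, $\pi^{-1}$ in place of $\Reg$, $\Tr$, $L$, $I$.
\end{itemize}
\end{theo}
\begin{proof}
Let $k:U\to U'$ be a morphism. Each orbit of $U'$ contains the image of at most one orbit
of $U$. Therefore, with $k_\ast$ and $\bar k_\ast$ denoting extension by zero,
\begin{equation}\label{eqn:naturality}
(\pi_{U'})_\ast\,k_\ast=\bar k_\ast\,(\pi_U)_\ast\quad.
\end{equation}
By \eqref{eqn:tau}, $k_\ast$ is a Poisson map and $\tau_{U'}$ vanishes on pairs of
observables coming from orthogonal morphisms. So $\AAA$ is an AQFT. By (F2), (F3) and
\eqref{eqn:naturality}, the maps $\CCR((\pi_U)_\ast)$ form a natural weak equivalence
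$\AAA\to L^\ast\BBB$. Since $LI\cong\id$, this proves (b). Since $L$ inverts Cauchy
morphisms, it also completes (a). For (d), restrict to $\Open(M,X)$ and use
$\pi\,\pi^{-1}=\id$.

For (c), the compactly supported de Rham cohomology of $W\times[0,1)$ vanishes. Hence
each closed compactly supported $1$-form on $V$ is $\dd f$ for a unique
$f\in C_\cc^\infty(V)$, and $\Omega^\bullet_{\partial,\cc}(V)[1]$ has cohomology only in
degree $0$. The map $[\dd f]\mapsto f|_{\partial V}$ identifies this cohomology with
$C_\cc^\infty(\partial V)$ and commutes with extension by zero. Stokes' theorem gives
$\sigma(\dd f,\dd g)=\int_{\partial V}f\,\dd g$. Now apply (F3).
\end{proof}

By Lemma \ref{lem:adjunction} and \cite[Proposition 3.3]{BCS}, $L$ is a reflective
orthogonal localization at the Cauchy morphisms, and so is $\pi$ in (d). For such
localizations, \cite[Theorem 3.6]{BCS} gives a Quillen equivalence between AQFTs obeying
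the homotopy time-slice axiom and AQFTs on the localized category. So $\AAA$ is
equivalent to $\BBB$ in the same sense as in \cite[Section 5]{BGS}. For proper $X$,
parts (c) and (d) recover \cite[Corollaries 4.7, 5.5 and 6.3]{BGS}.

If $X$ is not proper, then $M$ itself is not a region. In the locally proper case this
reflects an obstruction to the global Green's homotopies of \cite[Definition 3.12]{BGS}.

\begin{propo}\label{prop:nogo}
Let $X$ be locally proper. Suppose that there is a linear map
$G:\Omega_\cc^\bullet(M)\to\Omega^{\bullet-1}(M)$ with $\dd G\alpha+G\dd\alpha=\alpha$ and
$\supp G\alpha\subseteq J^\uparrow(\supp\alpha)$ for all $\alpha$. Then $X$ is proper.
\end{propo}
\begin{proof}
Otherwise $B$ is not Hausdorff, so there are $x_k\to x$ and $y_k=\Theta(t_k,x_k)\to y$
with $x,y$ in different orbits. Necessarily $|t_k|\to\infty$. After passing to a
subsequence and possibly exchanging $x$ and $y$, we have $t_k\to+\infty$. Choose an
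invariant neighborhood $\bbR\times V\subseteq M$ of $x=(0,x_0)$. Choose
$f\in C_\cc^\infty(V)$ equal to $1$ near $x_0$ such that the orbit of $y$ misses
$\bbR\times\supp f$. Let $\alpha=f\,b(t)\,\dd t$ with $b\in C_\cc^\infty(\bbR)$ of
integral $1$. Then $(G\alpha)(y)=0$. For large $k$ the orbit of $x_k$ misses
$\supp\dd\alpha$, so $\dd G\alpha=\alpha$ along it. Since $G\alpha$ vanishes in the far
past of that orbit, $(G\alpha)(y_k)=1$ for large $k$. This contradicts the continuity of
$G\alpha$.
\end{proof}

\section{\label{sec:bases}Base manifolds of proper extensions}
We now ask which surfaces occur as bases of proper extensions. The strategy is to cut a
non-compact surface into standard pieces and one simply connected piece $\Delta$, and to
show that $\bbR\times\Delta$ forgets how the boundary lines of $\Delta$ are arranged.
In this section, $B$, $B'$, $\Delta$ and $\Delta'$ are connected oriented surfaces.

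\paragraph{Simply connected surfaces:} The next lemma is a form of gasket uniqueness
\cite{CKS}. We give a direct proof of the version that we need.

\begin{lem}\label{lem:gasket}
Let $\Delta$ and $\Delta'$ be non-compact and simply connected. Every
orientation-preserving diffeomorphism $\psi:\bbR\times\partial\Delta\to
\bbR\times\partial\Delta'$ extends to an orientation-preserving diffeomorphism
$\bbR\times\Delta\to\bbR\times\Delta'$. The extension can be taken to be the product of
$\psi$ with the identity near the boundary, with respect to given collars.
\end{lem}
\begin{proof}
By Lemma \ref{lem:disk} we may take $\Delta=\Int\bbD^2\cup J$ with $J\subsetneq\bbS^1$
open. Identify $\bbR$ with $(-1,1)$. The map $(t,x)\mapsto(t,\sqrt{1-t^2}\,x)$ then
identifies $\bbR\times\Delta$ with $\Int\bbD^3\cup\bigcup_iU_i$, where
$U_1,U_2,\ldots\subseteq\bbS^2$ are disjoint open sets diffeomorphic to $\bbR^2$. Do the
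same for $\Delta'$. Choose parametrizations $p_i:\bbR^2\to U_i$, and use $\psi p_i$ to
parametrize $\psi(U_i)$. Put $D_i=p_i(\bbD^2)$ and $D_i'=\psi(D_i)$. Applying
Lemma \ref{lem:shrink} on both sides, we see that it suffices to extend $\psi$ to a
diffeomorphism between
\begin{equation}
N=\Int\bbD^3\cup\bigcup_i\Int D_i\qquad\text{and}\qquad
N'=\Int\bbD^3\cup\bigcup_i\Int D'_i\quad.
\end{equation}

We construct diffeomorphisms $h_m$ of $\bbD^3$ that preserve radius and orientation and
agree with $\psi$ on $D_1,\dots,D_m$, starting from $h_0=\id$. Both $h_{m-1}$ and $\psi$
embed $D_m$, preserving orientation, into the connected surface
$\bbS^2\setminus(D_1'\cup\dots\cup D_{m-1}')$. The disk theorem gives a compactly
supported isotopy $\gamma_s$ of this surface with $\gamma_0=\id$ and
$\gamma_1h_{m-1}=\psi$ on $D_m$. Choose a smooth $\chi_m:[0,1]\to[0,1]$ that vanishes on
$[0,\frac{m}{m+1}]$ and has $\chi_m(1)=1$. For $v\in\bbS^2$ and $\varrho\in[0,1]$ set
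\begin{equation}
g_m(\varrho\,v):=\varrho\,\gamma_{\chi_m(\varrho)}(v)\quad,\qquad
h_m:=g_m\,h_{m-1}\quad.
\end{equation}
The map $g_m$ is the identity on the ball of radius $\frac{m}{m+1}$ and on the cones over
$D_1',\dots,D_{m-1}'$. Hence the sequence $h_m$ is eventually constant near each point of
$N$, and $h_m^{-1}$ is eventually constant near each point of $N'$. The limit is the
required diffeomorphism. The last claim follows from uniqueness of collars.
\end{proof}

\paragraph{A normal form:} Let $Q$ be a closed half-plane from whose interior an open
round disk has been removed. Its boundary consists of a line and a circle, and it has a
reflection symmetry.

\begin{lem}\label{lem:normalform}
Let $B$ be non-compact. There is a closed $1$-dimensional submanifold of $B$, contained in
$\Int B$ and with all components lines, which cuts $B$ into a non-compact simply
connected surface $\Delta$ and one copy of $Q$ for each boundary circle. Each $Q$ is
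attached to $\Delta$ along its line. There are $r(B)$ other cut lines, and they have
$\Delta$ on both sides.
\end{lem}
\begin{proof}
Let $\widehat B$ be obtained by capping the boundary circles with disks $D_j$. Its first
Betti number is $r(B)$. Enlarge the $D_j$ slightly to a locally finite family of disjoint
closed disks $D_j^+$. Triangulate $\widehat B\setminus\bigcup_j\Int D_j^+$ smoothly, and
regard the $D_j^+$ as further $2$-cells.

\emph{Removing the vertices.} Let $\widehat B_1$ be the union of $\Int\widehat B$ and one
open edge from each boundary line. Lemma \ref{lem:shrink} gives a diffeomorphism
$\widehat B\to\widehat B_1$ fixing all $D_j$. Apply Lemma \ref{lem:avoid} to
$\widehat B_1\setminus\bigcup_j\Int D_j$ and the set of its vertices, and extend by the
identity over the $D_j$. The composite is an open embedding $e:\widehat B\to\widehat B$
which fixes all $D_j$, misses all vertices, and sends every loop to a freely homotopic
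loop. Let $\Lambda$ be the preimage under $e$ of the union of the edges not contained in
$\partial\widehat B$. It is a closed submanifold lying in the interior. Its components
embed into open edges, so they are lines.

\emph{The pieces are simply connected.} Let $P$ be a piece of $\widehat B$ cut along
$\Lambda$. Its interior is a component of the preimage of an open $2$-cell. If $\gamma$
is a simple closed curve in $\Int P$, then $e(\gamma)$ bounds a disk $D'$ in that cell.
So $\gamma$ is null-homotopic in $\widehat B$ and bounds a disk $D$ there
\cite[Theorem 1.7]{Epstein}. As $\widehat B$ is not a sphere, $e(D)=D'$, whence
$D\subseteq\Int P$. Thus $P$ is simply connected. It is non-compact, because it either
has a boundary line or equals $\widehat B$.

\emph{Cutting off the circles.} A piece $P$ contains at most one $D_j$. If it contains
one, write $P=\Int\bbD^2\cup J$ as in Lemma \ref{lem:disk}. Let $H_j\subseteq\Int\bbD^2$
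be a closed horodisk tangent at a point of $\bbS^1\setminus J$. By the disk theorem we
can choose the identification so that $D_j$ is a round disk in $\Int H_j$. Then
$H_j\setminus\Int D_j\cong Q$. Add the lines $\partial H_j$ to $\Lambda$. This keeps
$\Lambda$ closed and, by van Kampen's theorem, all pieces simply connected.

\emph{Merging the pieces.} The dual graph of this decomposition is connected, and the
$H_j$ are leaves. Choose a spanning tree and erase all lines belonging to it, except the
$\partial H_j$. The pieces other than the $H_j$ merge into one non-compact surface
$\Delta$, which is simply connected by van Kampen's theorem. The lines outside the tree
index a free basis of $\pi_1(\widehat B)$, so there are $r(B)$ of them.
\end{proof}

\begin{theo}\label{theo:extension}
Let $B$ and $B'$ be non-compact with $r(B)=r(B')$. Then every orientation-preserving
diffeomorphism $\psi:\bbR\times\partial B\to\bbR\times\partial B'$ extends to an
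orientation-preserving diffeomorphism $\bbR\times B\to\bbR\times B'$.
\end{theo}
\begin{proof}
Cut both surfaces as in Lemma \ref{lem:normalform}. The map $\psi$ sends planes to planes
and cylinders to cylinders, so it matches the copies of $Q$. An orientation-preserving
diffeomorphism of $\bbR\times\bbS^1$ is smoothly isotopic to the identity or to
$(t,\phi)\mapsto(-t,-\phi)$: one moves the image of the core circle back and then
linearizes along it. Both model maps extend to orientation-preserving diffeomorphisms of
$\bbR\times Q$, the second by using the reflection of $Q$. Inserting the isotopies into
collars, we extend $\psi$ over all copies of $\bbR\times Q$.

Since $r(B)=r(B')$, we can match the other cut lines, together with their two sides, and
choose diffeomorphisms between the corresponding planes that respect the induced
orientations. Together with $\psi$ and the maps on the copies of $\bbR\times Q$, this
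defines an orientation-preserving diffeomorphism
$\bbR\times\partial\Delta\to\bbR\times\partial\Delta'$. Extend it by
Lemma \ref{lem:gasket}. All maps are products near the cut planes, so they glue to a
diffeomorphism.
\end{proof}

\paragraph{The list of bases:} Recall that $\bbR\times S$, for a connected surface $S$,
has two ends if $S$ is compact and one end otherwise.

\begin{theo}\label{theo:bases}
The manifold $M$ admits a proper extension if and only if
\begin{itemize}
\item[(i)] the chiral flow is proper,
\item[(ii)] $M$ is diffeomorphic to $\bbR\times S$ for some surface $S$, and
\item[(iii)] if $M$ has two ends, all future-directed chiral orbits tend to the same end.
\end{itemize}
Suppose that these conditions hold. If $M$ has two ends, the base is unique up to
orientation-preserving diffeomorphism. If $M$ has one end, let $c$ and $\ell$ be the
numbers of cylinders and planes in $\partial M$. Then the bases of proper extensions are
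exactly the connected non-compact oriented surfaces $B$ with $c$ boundary circles, $\ell$
boundary lines and $r(B)=r(M)$.
\end{theo}
\begin{proof}
A proper extension gives an equivariant diffeomorphism $M\cong\bbR\times B$. This shows
that (i)--(iii) and the conditions on $B$ are necessary.

Assume (i)--(iii), and suppose first that $S$ is non-compact. Let $B$ be any surface as in
the statement; $S$ is an example. By (i), $\partial M$ is equivariantly the product of
$\bbR$ with $c$ circles and $\ell$ lines. So there is an orientation-preserving
diffeomorphism $\bbR\times\partial B\to\partial M$ sending $\partial_t$ to $n$. By
Theorem \ref{theo:extension} it extends to $\bbR\times B\to M\cong\bbR\times S$. The image
of $\partial_t$ is a proper extension with base $B$.

If $S$ is compact, use (iii) to write $M=\bbR\times S$ with all chiral orbits tending to
$t=+\infty$. By (i), each boundary cylinder has a diffeomorphism that sends $\partial_t$
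to $n$ and preserves the orientation. It preserves both ends, so it is isotopic to the
identity and extends to $M$ through a collar. Again the image of $\partial_t$ is a proper
extension. Uniqueness of the base is \cite[Proposition 5.6]{BGS}.
\end{proof}

The extensions just constructed restrict to the given field $n$. Hence (i)--(iii) are
equivalent to \cite[Assumption 3.23]{BGS}.

\section{\label{sec:dependence}Dependence of the AQFT on the extension}
From now on $M$ satisfies (i)--(iii) and all extensions are proper.

\paragraph{The AQFT determines its base:} We say that two extensions, with bases $B$ and
$B'$, give \emph{equivalent} AQFTs if there are an equivalence of categories
$F:\Open(B)\to\Open(B')$ and a zig-zag of natural weak equivalences between $\BBB_B$ and
$\BBB_{B'}\circ F$. This is a priori weaker than the notion in
\cite[Corollary 5.9]{BGS}, where $F$ comes from an orientation-preserving diffeomorphism
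and the zig-zag is a natural isomorphism. The two notions turn out to agree.

\begin{theo}\label{theo:rigidity}
Two extensions give equivalent AQFTs if and only if there is an orientation-preserving
diffeomorphism between their bases.
\end{theo}
\begin{proof}
Sufficiency holds since $\BBB$ is a functor on $\Surf$. Conversely, $F$ is an isomorphism
of posets. The maximal proper open subsets are the complements of points, so $F(V)=h(V)$
for a homeomorphism $h:B\to B'$. It suffices to show that $h$ preserves orientations. As
$B$ is connected, we may check this on one interval of the boundary.

Let $V\subseteq B$ be an open half-disk with boundary interval $W$, and put $W'=h(W)$.
Every open interval $A\subseteq W$ is the boundary of a half-disk in $V$. Taking $\HH^0$
of the zig-zag and using Theorem \ref{theo:general}(c), we obtain a $\ast$-isomorphism
\begin{equation}
\Phi:\CCC(W)\longrightarrow\CCC(W')\qquad\text{with}\qquad
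\Phi\big(\CCC(A)\big)=\CCC\big(h(A)\big)\quad\text{for all }A\quad.
\end{equation}

We first show that $\Phi$ is affine on generators. Symmetrization identifies $\CCC(W')$,
as a vector space, with $\Sym\big(C^\infty_\cc(W')\otimes\bbC\big)$, compatibly with
subintervals. Let $f\in C_\cc^\infty(W)$, and regard the degree $m$ component of $\Phi(f)$
as a smooth function on $(W')^m$. For any cover of $W$ by open intervals $A_i$, a
partition of unity shows that this function vanishes outside $\bigcup_ih(A_i)^m$. So it
vanishes off the diagonal, and is zero if $m\ge2$. Thus $\Phi(f)=Tf+a(f)1$, where $Tf$ is
real because $\Phi$ preserves the involution. The same argument applies to $\Phi^{-1}$.
Hence $T$ is a linear bijection with $T\,C_\cc^\infty(A)=C_\cc^\infty(h(A))$. It
satisfies $\upsilon(Tf,Tg)=\upsilon(f,g)$ and, again by partitions of unity,
$\supp Tf\subseteq h(\supp f)$.

If $f=1$ on $A$, then $f$ is $\upsilon$-orthogonal to $C_\cc^\infty(A)$, so $Tf$ is
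constant on $h(A)$. By the support property this constant does not depend on $f$, and by
connectedness it does not depend on $A$. Call it $\lambda\in\bbR$. Choose
$p_1<p_2<p_3<p_4$ in $W$. Let $f=1$ on $[p_1,p_3]$ and $g=1$ on $[p_2,p_4]$, both supported
in very small neighborhoods of these intervals. Then $\upsilon(f,g)=1$. On the other
hand, $\upsilon(Tf,Tg)$ equals $\lambda^2$ if $h|_W$ is increasing and $-\lambda^2$ if it
is decreasing. So $h|_W$ is increasing.
\end{proof}

Theorems \ref{theo:bases} and \ref{theo:rigidity} give the classification announced in
Section \ref{sec:intro}. Let $p_k(\ell)$ be the number of partitions of $\ell$ into at
most $k$ parts, with $p_k(0)=1$.

\begin{cor}\label{cor:independence}
All proper extensions give equivalent AQFTs if and only if $M$ has two ends, or $M$ has
one end and satisfies one of the conditions \eqref{eqn:list}. If $M$ has one end and
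$c,\ell,r$ are finite, the number of equivalence classes is
\begin{equation}\label{eqn:count}
\sum_{g=0}^{\lfloor r/2\rfloor}p_{r+1-2g}(\ell)\quad.
\end{equation}
\end{cor}
\begin{proof}
We have to count the surfaces $B$ in the one-ended case of Theorem \ref{theo:bases}. Each
$B$ determines its capped surface $\widehat B$, which is non-compact, has $\ell$ boundary
lines and has first Betti number $r$. Every such $\widehat B$ occurs. If $c<\infty$, then
$\widehat B$ determines $B$ by the disk theorem.

Let $r$ and $\ell$ be finite. By Lemmas \ref{lem:normalform}, \ref{lem:disk} and
\ref{lem:shrink}, $\widehat B$ is obtained from a compact surface of genus $g$ with
$k\ge1$ boundary circles, where $2g+k-1=r$, by deleting all of the boundary except $\ell$
open arcs with disjoint closures. The genus and the distribution of the arcs over the $k$
circles determine $\widehat B$. They are also invariants of it, as the circles correspond
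to the ends of $\Int\widehat B$. This proves \eqref{eqn:count}. The sum equals $1$
exactly if $r=0$, or $r=1$ and $\ell\le1$.

If $r$ or $\ell$ is infinite, then $\widehat B$ is never unique:
\begin{itemize}
\item For $r\ge2$, start from a simply connected surface with $\ell$ boundary lines.
Either remove a closed discrete set of $r$ interior points, or remove $r-2$ points and add
a handle. The genera differ.
\item For $r=1$ and $\ell=\infty$, take an open annulus and add boundary arcs either on
one side or on both sides.
\item For $r=0$ and $\ell=\infty$, remove from $\partial\bbD^2$ either a Cantor set or a
convergent sequence with its limit. The spaces of ends differ.
\end{itemize}

It remains to treat $c=\infty$ when $\widehat B$ is unique. If $r=1$ and $\ell\le1$, or
$r=0$ and $2\le\ell<\infty$, then $\widehat B$ has at least two ends. The removed disks
can accumulate at one end or at two, so $B$ is not unique. If $r=0$ and $\ell\le1$, then
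$B$ is a plane or a half-plane minus an infinite locally finite family of disks. In each
case there is only one such surface, by the classification of non-compact surfaces with
boundary \cite{BM}, and it has an orientation-reversing symmetry.
\end{proof}

The half-space has $(c,\ell,r)=(0,1,0)$, so its AQFT is independent of the extension.

\paragraph{The global algebra:} Inequivalence can already be visible in the single algebra
$\AAA(M)$. For a base $B$ define
\begin{equation}
Z(B):=\big\{f\in C^\infty(B)\,:\,f|_{\partial B}=0,\ \supp\dd f\text{ compact}\big\}
\big/\,\Omega^0_{\partial,\cc}(B)\quad.
\end{equation}

\begin{propo}\label{prop:center}
The cohomology of $\AAA(M)$ is concentrated in degree $0$, and its center is the
polynomial algebra $\Sym(Z(B)\otimes\bbC)$.
\end{propo}
\begin{proof}
Since $B$ is connected and $\partial B\ne\emptyset$, the complex
$\Omega^\bullet_{\partial,\cc}(B)[1]$ has cohomology only in degree $0$. Call it $E$. By
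(F2) and (F3), $\HH^\bullet\AAA(M)\cong\CCR(E,\sigma)$. Under symmetrization, the
commutator with $v\in E$ acts on $\Sym(E\otimes\bbC)$ as the derivation
$\mathrm{i}\,\sigma(v,\,\cdot\,)$. So the center is the polynomial algebra on the radical
of $\sigma$.

Let $[\alpha]$ lie in the radical. From $0=\sigma(\dd g,\alpha)=\int_{\partial B}g\,\alpha$
for all $g\in C^\infty_\cc(B)$, we see that $\alpha$ pulls back to zero on $\partial B$. It
therefore defines a class in $H^1(B,\partial B;\bbR)\cong H^1_\cc(B;\bbR)^\ast$, and this
class vanishes. Thus $\alpha=\dd f$ for a unique $f$ with $f|_{\partial B}=0$. Conversely,
every such $\dd f$ lies in the radical by Stokes' theorem.
\end{proof}

\begin{ex}\label{ex:counter}
Let $B_1$ be a closed half-plane minus two interior points, and let $B_2$ be a closed
half-plane with one handle. Both have $(c,\ell,r)=(0,1,2)$. Let $M=\bbR\times B_1$, with
the Minkowski metric on $\partial M=\bbR^2$. By Theorem \ref{theo:bases}, both surfaces
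are bases of proper extensions on $M$, and by \eqref{eqn:count} there are no others. A
function in $Z(B_i)$ is constant near each end and vanishes near the end that is
approached by the boundary. Hence $Z(B_1)\cong\bbR^2$ and $Z(B_2)=0$. The two algebras
$\HH^0\AAA(M)$ have centers $\bbC[x,y]$ and $\bbC$. The two central generators in the
first case measure the holonomies around the punctures.
\end{ex}

\paragraph{The commutation relations:} The space $\HH^0(\OOO(M))$ of gauge invariant
linear observables consists of closed compactly supported $2$-forms, modulo differentials
of $1$-forms obeying the boundary condition. It does not depend on $X$. One can therefore
ask the finer question whether the commutator form $\tau_X$ on this space depends on $X$.

\begin{theo}\label{theo:bracket}
The form $\tau_X$ on $\HH^0(\OOO(M))$ is the same for all proper extensions if and only if
$M$ has two ends or $c+\ell+r\le2$.
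\end{theo}
\begin{proof}
Let $X,X'$ be proper extensions, and let $\varphi,\psi$ be closed compactly supported
$2$-forms.

\emph{Two ends.} We follow the idea of the uniqueness proof for Green's homotopies in
\cite{BMS}. Both flows run from the same past end to the same future end, because they
have the same oriented orbits on $\partial M$. By (F1), the $1$-form
$\eta=G_X^\uparrow\psi-G_{X'}^\uparrow\psi$ is closed, vanishes on $n$, and vanishes near
the past end. So $u=\int_{\bbR^{\le0}}\Theta^\ast\eta$ is a smooth function with
$\dd u=\eta$ and $u|_{\partial M}=0$. Stokes' theorem gives
$\int_M\varphi\wedge\eta=\int_{\partial M}u\,\varphi=0$. The same holds for
$G^\downarrow$, and hence $\tau_X(\varphi,\psi)=\tau_{X'}(\varphi,\psi)$.

\emph{The case $c+\ell+r\le2$.} For any $\gamma\in\Omega^1_\cc(M)$ we have
$\tau_X(\dd\gamma,\psi)=\int_{\partial M}\gamma\wedge\pi^\ast\pi_\ast\psi$, which involves
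only the oriented chiral orbits. So $\tau_X-\tau_{X'}$ descends to an alternating form on
$H^2_\cc(M;\bbR)\cong H_1(M,\partial M;\bbR)$. This space has dimension
$c+\ell+r-1\le1$, so the form is zero.

\emph{One end and $c+\ell+r\ge3$.} Cut the base $B$ of $X$ as in
Lemma \ref{lem:normalform}, and let $\Lambda_m$ be the boundary lines of $\Delta$. A closed
compactly supported $1$-form $\alpha$ on $B$ has fluxes $a_m=\int_{\Lambda_m}\alpha$.
Consider the Poincar\'e duals of arcs that join two boundary components through $\Delta$,
and of loops that cross a single cut line once. Their flux vectors span a space of
dimension $c+\ell+r-1\ge2$. So there are forms $\alpha,\beta$, with fluxes $a_m,b_m$, and
indices $i,j$ such that $a_ib_j\ne a_jb_i$. Choose $\varphi,\psi$ with
$\pi_\ast\varphi=\alpha$ and $\pi_\ast\psi=\beta$.

Let $\Delta_1$ be the union of $\Int\bbD^2$ and disjoint open boundary arcs, one for each
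$\Lambda_m$, where the arc for $\Lambda_i$ is directly followed by the arc for
$\Lambda_j$. Identify each line with its arc, preserving orientations. Let $\Delta_2$ be
the same surface with the positions of $\Lambda_i$ and $\Lambda_j$ exchanged. For $k=1,2$,
Lemma \ref{lem:gasket} gives a diffeomorphism $\bbR\times\Delta\to\bbR\times\Delta_k$ that
is the identity in collars of the planes $\bbR\times\Lambda_m$. Pull back $\partial_t$
along it, and keep $X$ on the copies of $\bbR\times Q$. This defines a proper extension
$X_k$, whose base is glued from $\Delta_k$ in the same way as $B$ is glued from $\Delta$.

The fiber integrals $\alpha_k,\beta_k$ of $\varphi,\psi$ along $X_k$ agree with
$\alpha,\beta$ on the copies of $Q$ and on all $\Lambda_m$. On $\Delta_k$ they extend by
zero to closed forms on $\bbD^2$. Order the lines around $\bbS^1$, starting at the pair
$\{i,j\}$, and take the primitive of $\alpha_k$ that vanishes at the starting point.
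Stokes' theorem gives
\begin{equation}
\int_{\Delta_k}\alpha_k\wedge\beta_k
=\sum_m\int_{x\in\Lambda_m}\Big(\int_{-\infty}^x\alpha\Big)\,\beta
\;+\sum_{m\text{ before }m'}a_m\,b_{m'}\quad,
\end{equation}
where only finitely many terms are non-zero. The two orders differ by exchanging the
adjacent indices $i$ and $j$. Therefore
$\tau_{X_1}(\varphi,\psi)-\tau_{X_2}(\varphi,\psi)=a_ib_j-a_jb_i\ne0$.
\end{proof}

For the half-space, the commutation relations are thus canonical. In contrast, for a
plane with three open disks removed, the theory on $\bbR\times B$ is unique up to
equivalence, although its commutators depend on the extension.

\appendix
\section{\label{app}Technical details}
The following lemmas are standard in nature. We include proofs because we need them for
manifolds with infinitely many boundary components and of infinite topological type.

\begin{lem}\label{lem:avoid}
Let $N$ be a connected non-compact manifold of dimension at least $2$, and let
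$Z\subseteq\Int N$ be closed and discrete in $N$. There is an open embedding $e:N\to N$
missing $Z$ which, on each compact set, agrees with the end of an ambient isotopy that is
compactly supported in $\Int N$. In particular, $e$ is the identity near $\partial N$.
\end{lem}
\begin{proof}
Choose a compact exhaustion $\emptyset=K_0\subseteq K_1\subseteq\cdots$, with $K_{m+1}$ a
neighborhood of $K_m$, such that no component of $N\setminus K_m$ is relatively compact.
Put $Z_0=Z$, and suppose that $Z_m$ is closed, discrete and disjoint from $K_m$. The
finitely many points of $Z_m\cap K_{m+1}$ can be pushed out of $K_{m+1}$, one at a time,
along arcs in $\Int N\setminus K_m$ that miss the other points. Let $g_m$ be the resulting
diffeomorphism, which is compactly supported in $\Int N\setminus K_m$, and put
$Z_{m+1}=g_m(Z_m)$. The maps $g_0^{-1}\cdots g_{m-1}^{-1}|_{K_m}$ are compatible and miss
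$Z$. They define $e$.
\end{proof}

\begin{lem}\label{lem:shrink}
Let $N$ be a manifold whose boundary components are identified with copies of $\bbR^m$.
Let $N_0$ be the union of $\Int N$ and the open unit balls of these copies. There is a
diffeomorphism $N\to N_0$ that is given by $y\mapsto y/\sqrt{1+|y|^2}$ on each boundary
component and is the identity outside a prescribed collar. As a map into $N$, it is
homotopic to the identity.
\end{lem}
\begin{proof}
Choose a smooth $\mu:[0,1]\to[0,1]$ with $\mu(0)=0$, $\mu>0$ on $(0,1]$ and $\mu=1$
near $1$. On each collar component $\bbR^m\times[0,1]$ use
\begin{equation}
(y,\rho)\longmapsto\Big(\mu(\rho)\,y+\big(1-\mu(\rho)\big)\frac{y}{\sqrt{1+|y|^2}}\,,\
\rho\Big)\quad.
\end{equation}
Its differential is everywhere invertible. It maps each slice $\rho>0$ bijectively onto
itself, and the slice $\rho=0$ bijectively onto the open unit ball. Linear interpolation
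in $y$ gives the homotopy.
\end{proof}

\begin{lem}\label{lem:disk}
A connected, simply connected, non-compact oriented surface $\Delta$ admits an
orientation-preserving diffeomorphism onto $\Int\bbD^2\cup J$, for an open set
$J\subsetneq\bbS^1$.
\end{lem}
\begin{proof}
If $\partial\Delta=\emptyset$, then $\Delta$ is a plane. Otherwise, a reflection-invariant
metric makes the double of $\Delta$ a Riemann surface in which $\partial\Delta$ is
analytic. Let $u$ be a uniformizing map of $\Int\Delta$. Its image is not $\bbC$, since
then $1/u$ would tend to $0$ along $\partial\Delta$ and vanish identically by Schwarz
reflection. So we may take the image to be $\Int\bbD^2$, and $|u|\to1$ along
$\partial\Delta$. By Schwarz reflection, $u$ extends to a local diffeomorphism
$\Delta\to\bbD^2$. This map is injective on the interior, hence injective. Its image is
not all of $\bbD^2$ because $\Delta$ is non-compact.
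\end{proof}

\end{document}
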